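\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bs}{\backslash}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Kesten's theorem and stationary random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kesten's theorem on spectral radii, which holds for normal, invariant random and uniformly recurrent subgroups, does not extend to stationary random subgroups. For a symmetric finitely supported walk on a non-elementary hyperbolic group, it extends if and only if the Green function is comparable to the square of the Green function at the spectral radius. Every such group has generating sets for which this fails. The proof shows that the infimum of the critical exponents of infinite stationary random subgroups is exactly the entropy divided by twice the drift. As an application, the theorem of Lyons and Peres on cycle density fails for irregular graphs.
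\end{abstract}
\maketitle

\section{Introduction}
\subsection{Theorems of Kesten type}
Fix a group $G$ and a symmetric probability measure $\mu$ whose support $S$ is finite and generates $G$. For a subgroup $H$, the operator $Pf(Hx)=\sum_g\mu(g)f(Hxg)$ acts on $\ell^2(H\bs G)$. Its norm $\rho(H\bs G)$ is the spectral radius of the random walk on the Schreier graph of $H$. In terms of convolution powers,
\begin{equation}\label{e.rho}
\rho(H\bs G)=\lim_{n\to\infty}\mu^{2n}(H)^{1/2n}=\sup_{n\ge1}\mu^{2n}(H)^{1/2n}.
\end{equation}
Hence $\rho(H\bs G)\ge\rho:=\rho(G)$. As in \cite{Fra}, we call $H$ \textbf{Ramanujan} when equality holds. Amenable subgroups are Ramanujan. The converse requires some recurrence of the conjugates $H^g=g^{-1}Hg$ in the Chabauty space of subgroups.

\begin{theorem}[Kesten \cite{Kes1,Kes2}; Ab\'ert, Glasner, Vir\'ag \cite{AGV14}; Fraczyk \cite{Fra}]
Let $\mu$ be uniform on $S$. A Ramanujan subgroup which is normal or uniformly recurrent is amenable. An invariant random subgroup which is almost surely Ramanujan is almost surely amenable.
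\end{theorem}

\subsection{Stationary random subgroups}
Let $(X_n)$ be the $\mu$-random walk on $G$ started at the identity $e$. A random subgroup $H$, independent of the walk, is \textbf{stationary} if $H^{X_1}$ has the same law as $H$. Invariant random subgroups are stationary, and the orbit closure of a uniformly recurrent subgroup is the support of a stationary one. Stationarity is therefore the natural common framework for the results above.

Ab\'ert, Glasner and Vir\'ag \cite{AGV16} asked for a stationary version of Kesten's theorem for regular graphs. Lyons and Peres \cite{LP} proved it, and Fraczyk \cite{Fra} gave another proof. In the language of groups, this settles the case of the simple random walk on a free group with a free basis.

We determine what happens on hyperbolic groups. Put $R=1/\rho$ and consider the Green functions
$$\gamma_\lambda(x)=\sum_{n\ge0}\lambda^n\mu^n(x)\quad(1\le\lambda\le R),\qquad \gamma=\gamma_1 .$$

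\begin{theorem}\label{t.A}
Let $G$ be a non-elementary hyperbolic group. The following are equivalent.
\begin{enumerate}
\item Every stationary random subgroup which is almost surely Ramanujan is almost surely amenable.
\item For every Ramanujan subgroup $H$ and every $g\in G$ of infinite order,
$\frac1n\sum_{i<n}\PP(g\in H^{X_i})\to0$.
\item There is $C$ such that $C^{-1}\gamma_R(x)^2\le\gamma(x)\le C\gamma_R(x)^2$ for all $x\in G$.
\end{enumerate}
\end{theorem}

On the $(q+1)$-regular tree both sides of (3) are multiples of $q^{-|x|}$. This coincidence is easily destroyed.

\begin{corollary}\label{c.A}
There is a stationary random subgroup which is almost surely Ramanujan and non-amenable in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is free of rank at least two, $S$ consists of a basis and its inverses, and $\mu$ is not uniform.
\item[(b)] $G$ is any non-elementary hyperbolic group and $\mu$ is uniform on a suitable $S$, which can be chosen to contain any given finite set.
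\end{enumerate}
\end{corollary}

We do not know whether (3) can hold on a hyperbolic group which is not virtually free.

\subsection{Critical exponents}
Let $|x|$ be the word length with respect to $S$. We call a left-invariant pseudo-metric $d$ on $G$ \textbf{admissible} if it is quasi-isometric to the word metric and
$$d(e,xy)=d(e,x)+d(e,y)+O(1)\quad\text{whenever }|xy|=|x|+|y|.$$
If $G$ is hyperbolic, the Morse lemma shows that the orbit metric of any proper cocompact action on a proper geodesic space is admissible. The \textbf{critical exponent} of a subgroup is
$$\delta_d(H)=\inf\Big\{s>0:\sum_{h\in H}e^{-sd(e,h)}<\infty\Big\}.$$
Write $\mathsf h$ for the asymptotic entropy of $\mu$ and $\ell_d=\lim d(e,X_n)/n$ for the drift. Our main technical result is the following.

\begin{theorem}\label{t.B}
Let $G$ be a non-elementary hyperbolic group, let $d$ be admissible and let $s>\mathsf h/(2\ell_d)$.
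\begin{enumerate}
\item There are a subgroup $H$ with $\delta_d(H)\le s$ and a finite set $E$ of elements of infinite order such that
$$\liminf_{n\to\infty}\frac1n\sum_{i<n}\PP(H^{X_i}\cap E\ne\emptyset)>0.$$
\item There is an ergodic stationary random subgroup which almost surely is non-amenable and has critical exponent at most $s$.
\end{enumerate}
\end{theorem}

For orbit metrics, Gekhtman and Levit proved that infinite invariant random subgroups satisfy $\delta_d(H)>\delta_d(G)/2$ \cite{GL19}. This is the cogrowth form of Kesten's theorem. For infinite stationary random subgroups they obtained $\delta_d(H)>\mathsf h/(2\ell_d)$ \cite[Theorem 1.2]{GL23}. Theorem \ref{t.B} shows that the second bound is optimal for every $\mu$.

\begin{corollary}\label{c.B}
Let $G$ be non-elementary hyperbolic and let $d$ be the orbit metric of a proper cocompact action on a proper geodesic space. The infimum of the critical exponents of infinite ergodic stationary random subgroups equals $\mathsf h/(2\ell_d)$. It is strictly less than $\delta_d(G)/2$, for every $\mu$, if
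\begin{enumerate}
\item[(a)] $d$ is a word metric and $G$ is not virtually free, or
\item[(b)] $G$ is a cocompact Fuchsian group acting on $\mathbb H^2$.
\end{enumerate}
In case (b) there is a non-amenable stationary random subgroup $H$ such that the bottom of the spectrum of the Laplacian on $H\bs\mathbb H^2$ is $1/4$.
\end{corollary}

\subsection{Cycle density}
Call a closed path in a graph \textbf{nontrivial} if it is not null-homotopic. Let $q_n(k)$ be the probability that at time $n$ the simple random walk lies on a nontrivial closed path of length at most $k$. Lyons and Peres \cite{LP} proved that $q_n(k)\to0$ on every infinite regular graph with the same spectral radius as its universal cover. Huang and Rahman \cite{HR} extended the unimodular Kesten theorem of \cite{AGV16} to irregular graphs with a fixed quasi-transitive universal cover. The theorem of Lyons and Peres has no such extension.

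\begin{theorem}\label{t.C}
There is an infinite graph with degrees $2$ and $4$, whose universal cover is quasi-transitive and has the same spectral radius, such that $\liminf_n\frac1n\sum_{i<n}q_i(k)>0$ for some $k$.
\end{theorem}

\subsection{Organisation of the paper}
We build $H$ by attaching loops of a fixed length to its Schreier graph, one sphere at a time. Enlarging a group by distant generators while controlling its Poincar\'e series is a classical device, see Patterson \cite{Pat}. The difficulty here is that the walk has to meet the new loops with positive frequency, although each loop changes both the series and the walk. We keep track of a weight which certifies convergence of the series and shows where a loop can be afforded. A fractional moment estimate then shows that the walk visits such places often.

Section \ref{s.pot} contains the two inequalities which drive the induction, and Section \ref{s.con} the proof of Theorem \ref{t.B}. In Section \ref{s.app} we deduce Theorem \ref{t.A} and the corollaries, relying on Gou\"ezel's Ancona inequalities at the spectral radius \cite{Gou}. Theorem \ref{t.C} is proved in Section \ref{s.cyc}.

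\section{Inequalities on potentials}\label{s.pot}
From now on $G$ is non-elementary hyperbolic; see \cite{GH} for the basic theory. We put $|x-y|=|x^{-1}y|$ and write $(x,z)_y$ for the Gromov product based at $y$. It equals $\dist(y,[x,z])+O(1)$. Fix $\delta_0$ such that
$$(x,z)_o\ge\min\{(x,y)_o,(y,z)_o\}-\delta_0\quad\text{for all }x,y,z,o.$$
The constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $G$, $\mu$ and the kernels defined below. Unless stated otherwise they do not depend on subgroups, radii or points. We begin with a standard fact.

\begin{lemma}\label{l.chain}
Suppose that $(x_{i-1},x_{i+1})_{x_i}\le D$ for $0<i<n$, and that $|x_i-x_{i+1}|>2D+3\delta_0$ for $0<i<n-1$. Then for $0<i<n$
$$(x_0,x_{i+1})_{x_i}\le D+\delta_0,\qquad (x_0,x_n)_{x_i}\le D+2\delta_0 .$$
Consequently $|x_0-x_n|\ge\sum_i|x_i-x_{i+1}|-2(n-1)(D+\delta_0)$, and $[x_0,x_n]$ stays within $O(D+1)$ of $\bigcup_i[x_i,x_{i+1}]$.
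\end{lemma}
\begin{proof}
The first bound is clear for $i=1$. If it holds for $i-1$, then
$$(x_0,x_{i-1})_{x_i}=|x_{i-1}-x_i|-(x_0,x_i)_{x_{i-1}}>D+\delta_0,$$
and hyperbolicity gives it for $i$. Applied to the reversed sequence, it yields $(x_{i+1},x_n)_{x_i}>D+2\delta_0$ for $0<i<n-1$. Hyperbolicity then gives the second bound. The two consequences follow from the first and the second bound respectively.
\end{proof}

A \textbf{kernel} is a function $f:G\to(0,\infty)$ such that $f(x^{-1})=f(x)$, $f(xg)\asymp f(x)$ for $g\in S$, and $f(xy)\asymp f(x)f(y)$ whenever $|xy|=|x|+|y|$. Writing $f(x,y)=f(x^{-1}y)$, we have
\begin{equation}\label{e.anc}
f(x,z)\asymp f(x,y)f(y,z)\quad\text{if }(x,z)_y=O(1).
\end{equation}
Products and real powers of kernels are kernels. If $d$ is admissible, then $e^{-d(e,\cdot)}$ is a kernel. So is $\gamma$, by the inequalities of Harnack and Ancona (\cite{Anc}, \cite[Theorem 2.3]{Gou}).

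The \textbf{potential} of a function $m\ge0$ on $G$ is $(f*m)(x)=\sum_yf(x,y)m(y)$. It satisfies the Harnack inequality
\begin{equation}\label{e.har}
(f*m)(x)\le e^{O(|x-x'|)}(f*m)(x'),
\end{equation}
so it is finite everywhere or nowhere. Subgroups act on $G$ from the left. If $m$ is $H$-invariant, so is $f*m$.

For a subgroup $H$ put $|x|_H=\dist(x,H)$ and
$$B_H(t)=\{x\in G:|x|_H\le t\},\qquad \Sigma_H(t)=\{x\in G:|x|_H=t\}.$$
For each $y$ choose, $H$-equivariantly, a shortest path from $H$ to $y$. We denote its vertex in $\Sigma_H(t)$ by $y_{[t]}$. Call $H$ \textbf{$r$-convex} if every geodesic between two of its elements has all its vertices in $B_H(r)$.

\begin{lemma}\label{l.proj}
Let $H$ be $r$-convex and $t\ge r$. For $x,z\in B_H(t)$ and $y\in G$,
$$(x,y)_z\le|y-z|-\dist(y,B_H(t))+O(1).$$
In particular $(x,y)_{y_{[t]}}=O(1)$ if $|y|_H\ge t$.
\end{lemma}
\begin{proof}
The geodesic $[x,z]$ stays within $O(1)$ of $[x,x_{[0]}]\cup[x_{[0]},z_{[0]}]\cup[z_{[0]},z]$, hence within $O(1)$ of $B_H(t)$. Its point at distance $(x,y)_z$ from $z$ is at distance at most $|y-z|-(x,y)_z+O(1)$ from $y$.
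\end{proof}

For a kernel $f$ and a positive function $M$ define
$$W_H[f,M](y)=\frac1{M(y)}\sum_{y'\in\Sigma_H(|y|_H)}f(y,y')M(y').$$
The first inequality describes how this ratio evolves away from the loops.

\begin{lemma}\label{l.grow}
Let $H$ be $r$-convex and let $f,w$ be kernels. Let $m\ge0$ be nonzero and supported in $B_H(r)$, with $M=w*m$ finite. Then
\begin{equation}\label{e.fac}
M(y)\asymp M(y_{[t]})\,w(y_{[t]},y)\qquad(r\le t\le|y|_H).
\end{equation}
Put $W=W_H[f,M]$ and $\sigma_j=\sum_{|x|=j}f(x)w(x)$. If $|y|_H=r+L$ and $x_j=y_{[r+L-j]}^{-1}y$, then
$$W(y)\lesssim\sum_{j=0}^{L-1}\sigma_j\frac{f(x_j)}{w(x_j)}+\sigma_L\frac{f(x_L)}{w(x_L)}\,W(y_{[r]}).$$
\end{lemma}
\begin{proof}
Estimate (\ref{e.fac}) follows from Lemma \ref{l.proj} and (\ref{e.anc}). Given $y'\in\Sigma_H(r+L)$, put
$$j=\min\{L,\lfloor|y-y'|/2\rfloor\},\qquad p=y_{[r+L-j]},\qquad p'=y'_{[r+L-j]}.$$
We claim that
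\begin{equation}\label{e.branch}
|y-y'|\ge2j+|p-p'|-O(1).
\end{equation}
By Lemma \ref{l.proj}, the products $(y,p')_p$ and $(p,y')_{p'}$ are $O(1)$. If $|p-p'|$ exceeds a suitable constant, Lemma \ref{l.chain} gives (\ref{e.branch}). Otherwise (\ref{e.branch}) follows from $|y-y'|\ge2j$.

Write $y'=p'x$ with $|x|=j$. By (\ref{e.branch}), (\ref{e.anc}) and (\ref{e.fac}),
$$\frac{f(y,y')M(y')}{M(y)}\lesssim\frac{f(x_j)}{w(x_j)}\cdot\frac{f(p,p')M(p')}{M(p)}\cdot f(x)w(x).$$
Fix $j$ and sum over $x$ and $p'$. The last factor sums to at most $\sigma_j$. If $j<L$, then $|y-y'|\le2j+1$, so $|p-p'|=O(1)$ by (\ref{e.branch}), and the middle factor sums to $O(1)$. If $j=L$, it sums to at most $W(y_{[r]})$.
\end{proof}

We now choose the loops. Fix conjugate elements $a_1,a_2\in G$ of infinite order with disjoint fixed point sets in $\partial G$. The products $(a_1^n,a_2^{n'})_e$ are bounded over $n,n'\in\Z$. By hyperbolicity there is $D_0$ such that, for every $g\in G$, at least one $i$ satisfies $\sup_n(a_i^n,g)_e\le D_0$. If $H$ is $r$-convex and $y\in\Sigma_H(r+L)$, let $a_y$ be the first such $a_i$ for $g=y^{-1}y_{[r]}$. Then $a_{hy}=a_y$ for $h\in H$.

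\begin{lemma}\label{l.trans}
There are constants $D$ and $L_0$ such that, if $L\ge L_0$, then
$(x,ya_y^n)_y\le D$ for all $x\in B_H(r+L)$, $y\in\Sigma_H(r+L)$ and $n\in\Z$.
\end{lemma}
\begin{proof}
For $h\in H$ and large $L$, Lemma \ref{l.chain} applies to the points $h,y_{[r]},y,ya_y^n$. It gives $|h-ya_y^n|\ge r+L+|a_y^n|-O(1)$. Hence $\dist(ya_y^n,B_H(r+L))\ge|a_y^n|-O(1)$, and we apply Lemma \ref{l.proj} with $z=y$.
\end{proof}

Fix an integer $K>2D+3\delta_0$. By small cancellation theory over hyperbolic groups (\cite{Ols,Del}, see also \cite[Theorem 1.1]{Osi}), there is $N_0\ge1$ for which the normal closure $\Lambda$ of $a_1^{N_0}$ has the following two properties: $G/\Lambda$ is non-amenable, and every nontrivial element of $\Lambda$ has length at least $K$. A set is \textbf{$K$-separated} if its distinct points are at distance at least $K$. Since $\Lambda$ is normal, each orbit $\Lambda x$ is $K$-separated.

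If $H\le H'$ and $m\ge0$ is $H$-invariant, put
$$m^+(x)=\sum_{gH\in H'/H}m(g^{-1}x).$$
This function is $H'$-invariant, $m^+\ge m$, and $\one_H^+=\one_{H'}$. The second inequality bounds the effect of new loops on a potential.

\begin{lemma}\label{l.loop}
Let $H\le\Lambda$ be $r$-convex, let $t=r+L$ with $L\ge L_0$, and let $N$ be a positive multiple of $N_0$. Let $A\subset\Sigma_H(t)$ be $H$-invariant and $K$-separated. Put
$$b_y=ya_y^Ny^{-1},\qquad H'=\langle H,\ b_y:y\in A\rangle\le\Lambda.$$
\begin{enumerate}
\item[(a)] $H'$ is $(t+C_0N)$-convex, where $C_0\ge1$ is an integer constant.
\item[(b)] For every kernel $f$ there is $C_f$ with the following property. Let $\kappa=\max_i\sum_{n\ne0}f(a_i^{Nn})$, and let $\Theta>0$ satisfy $C_f\kappa\Theta\le1/2$. Let $m,q\ge0$ be $H$-invariant and supported in $B_H(t)$. If $f*q\le\Theta q$ and $f*m\le\Theta'q$ on $A$, then
$$f*m^+\le f*m+\frac{\Theta'}{\Theta}\,f*q\quad\text{on }B_H(t).$$
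\end{enumerate}
\end{lemma}
\begin{proof}
We have $hb_yh^{-1}=b_{hy}$ for $h\in H$. So each coset in $H'/H$ other than $H$ contains an element
$$g=b_{y_1}^{n_1}\cdots b_{y_l}^{n_l},\qquad l\ge1,\quad y_i\in A,\quad y_i\ne y_{i+1},\quad n_i\ne0.$$
Let $g_i$ be the product of the first $i$ factors. For $x,x'\in B_H(t)$ consider the sequence
$$x,\ y_1,\ g_1y_1,\ g_1y_2,\ g_2y_2,\ \dots,\ g_{l-1}y_l,\ g_ly_l,\ gx'.$$
Up to translation and reversal, any three consecutive terms have the form $z,y,ya_y^n$ with $z\in B_H(t)$ and $y\in A$. Lemma \ref{l.trans} bounds their Gromov product by $D$. All steps except possibly the first and the last have length at least $K$. Thus Lemma \ref{l.chain} applies.

For (a), take $x=e$ and $x'\in H$. The geodesic $[e,gx']$ stays within $O(1)$ of a union of $H'$-translates of geodesics of two kinds. Those joining two points of $B_H(t)$ stay in $B_H(t+O(1))$. Those of the form $[y,ya_y^{Nn}]$ stay within $O(1)$ of $y\langle a_y\rangle$, hence within $O(N)$ of $\langle b_y\rangle y\subset B_{H'}(t)$. Together with the $r$-convexity of $H$, this proves (a).

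For (b), Lemma \ref{l.chain} and (\ref{e.anc}) give
$$f(x,gx')\le C_f^l\,f(x,y_1)f(y_1,y_2)\cdots f(y_{l-1},y_l)f(y_l,x')\prod_{i=1}^lf(a_{y_i}^{Nn_i}).$$
Multiply by $m(x')$ and sum over the $n_i$, then over $x',y_l,\dots,y_1$ in this order. The elements with $l$ factors contribute at most $(C_f\kappa)^l\Theta'\Theta^{l-1}(f*q)(x)$ to $(f*m^+)(x)$. The coset $H$ contributes $(f*m)(x)$. It remains to sum the geometric series.
\end{proof}

\section{Construction of the subgroup}\label{s.con}
In this section we prove Theorem \ref{t.B}. Fix $d$ and $s>\mathsf h/(2\ell_d)$, and define the kernels
$$F(x)=e^{-sd(e,x)},\qquad\varphi=F^2/\gamma.$$
Both $F$ and $\gamma$ decay exponentially; indeed $\gamma(x)\lesssim\rho^{|x|}$. The letter $c$ denotes a positive constant which may change from line to line.

For $U\subset G$, the sum $\gamma(U)=\sum_{x\in U}\gamma(x)$ is the expected time which the walk spends in $U$. Kesten's criterion gives $\rho(\Lambda\bs G)<1$, and $\PP(X_n\in B_\Lambda(r))\le(|S|+1)^r\rho(\Lambda\bs G)^n$. So there is an integer $C_1$ with
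\begin{equation}\label{e.ball}
\sum_{n\ge C_1(r+1)}\PP(X_n\in B_\Lambda(r))\le1,\qquad\gamma(B_\Lambda(r))\lesssim r+1.
\end{equation}
The assumption on $s$ is used only in the next lemma.

\begin{lemma}\label{l.moment}
There is $\alpha\in(0,1/2]$ such that $Z_j(\alpha):=\sum_{|x|=j}\gamma(x)\varphi(x)^\alpha\lesssim e^{-cj}$.
\end{lemma}
\begin{proof}
Let $Y_n$ be the number of visits of the walk to the sphere of radius $n$. Apply Lemma \ref{l.grow} with $H=\{e\}$, $r=0$, $f=\gamma$, $w=1$ and $m=\one_{\{e\}}$. By (\ref{e.ball}), for $|y|=n$,
$$\sum_{|y'|=n}\gamma(y,y')\lesssim\sum_{j\ge0}(j+1)\rho^j\lesssim1.$$
The Markov property now gives $\EE Y_n\lesssim1$ and $\EE Y_n^2\lesssim1$.

Almost surely $-\frac1i\log\gamma(X_i)\to\mathsf h$ \cite{BHM08}. Hence $\frac1i\log\varphi(X_i)\to-\varepsilon$, where $\varepsilon=2s\ell_d-\mathsf h>0$. The variables $\Phi_n=\max\{\varphi(X_i)^{1/n}:|X_i|=n\}$ are uniformly bounded. Since $|X_i|\le i$, they satisfy $\limsup\Phi_n\le e^{-\varepsilon}$ almost surely. By the Cauchy--Schwarz inequality, for every $u>0$,
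$$\limsup_{n\to\infty}Z_n(u/n)\le\limsup_{n\to\infty}\EE[Y_n\Phi_n^u]\le Ce^{-\varepsilon u},$$
with $C$ independent of $u$.

As $\gamma$ and $F$ are kernels, $Z_{i+j}(\alpha)\le C'Z_i(\alpha)Z_j(\alpha)$ with $C'$ independent of $\alpha\in[0,1]$. Choose $u$, and then $n\ge2u$, so that $C'Z_n(u/n)<1$. Then $\alpha=u/n$ has the required property.
\end{proof}

We need two more lemmas, both of a familiar kind. The first is proved by supermultiplicativity, as in \cite[Lemma 2.5]{Gou}.

\begin{lemma}\label{l.fg}
If every finitely generated subgroup of $H$ has critical exponent at most $s$, then $\delta_d(H)\le s$. In particular, the condition $\delta_d(H)\le s$ is Chabauty closed.
\end{lemma}
\begin{proof}
We may assume that $H$ is not virtually cyclic. In this proof constants may depend on $H$. Choose a set $Q$ of three elements of $H$ of infinite order with pairwise disjoint fixed point sets. There is $D'$ such that, for each $g\in G$, at most one $u\in Q$ has $\sup_{k\in\Z}(u^k,g)_e>D'$. Passing to powers, we assume that $|u|>2D'+3\delta_0$ for $u\in Q$.

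Let $s'>s$, $f=e^{-s'd(e,\cdot)}$ and $n>2D'+3\delta_0$. Let $T$ be a maximal $K'$-separated subset of $\{h\in H:|h|=n\}$, where $K'$ is a large constant. Given $g_1,\dots,g_l\in T$, choose $u_i\in Q$ with $(g_i^{-1},u_i)_e\le D'$ and $(u_i^{-1},g_{i+1})_e\le D'$. Lemma \ref{l.chain} applies to the partial products of $g=g_1u_1g_2\cdots u_{l-1}g_l$. It shows that $f(g)\ge C^{-l}\prod f(g_i)$, and that $g_1$ lies within $O(1)$ of $[e,g]$. Since $|g_1|=n$ and $K'$ is large, $g$ determines $g_1$. By induction, $g$ and $(u_i)$ determine $(g_i)$. Therefore, for all $l$,
$$\Big(\sum_{h\in T}f(h)\Big)^l\le(3C)^l\sum_{h\in\langle T,Q\rangle}f(h).$$
The last sum is finite, so $\sum_{h\in T}f(h)\le3C$. Hence $\sum_{h\in H,|h|=n}f(h)$ is bounded in $n$, and $\delta_d(H)\le s'$.

For the last assertion, note that a finitely generated subgroup of a Chabauty limit is contained in some term of the sequence.
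\end{proof}

\begin{lemma}\label{l.amen}
A stationary random subgroup of $G$ is almost surely finite or non-amenable.
\end{lemma}
\begin{proof}
Amenable subgroups of $G$ are virtually cyclic, so there are countably many. Suppose that an infinite one is an atom. The mass function on its conjugacy class is harmonic and attains its maximum. It is therefore constant, and the class is finite. Then a finite index subgroup of $G$ preserves a pair of boundary points, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
We define an increasing sequence of subgroups in Steps 1 and 2. In Steps 3 and 4 we show that the walk meets their loops often. In Step 5 we pass to the limit.

Take $\alpha$ from Lemma \ref{l.moment}, write $Z_j=Z_j(\alpha)$, and put
$$\theta=\frac{\alpha}{1-\alpha}\le1,\qquad w(x)=\gamma(x)^{1-\alpha}F(x)^{2\alpha-1}e^{-\eta|x|}.$$
By the Harnack inequality for $F$, we can fix $\eta$ so large that $w\lesssim F$ and $F*w\lesssim F$. Let $L$ be a large integer, and put
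$$N=N_0\lceil\sqrt L\rceil,\quad\Delta=C_0N,\quad\Theta=L^{2/\theta},\quad r_k=k(L+\Delta),\quad t_k=r_k+L.$$
\emph{No implied constant below depends on $L$ or $k$.} We assume that $L\ge L_0$ and $\Delta\le L$. For $f=F$ and $f=\gamma$ we have $\kappa\lesssim e^{-c\sqrt L}$, so we may also assume that $C_f\kappa\Theta\le1/2$.

\textbf{Step 1.} We describe the data at stage $k$. They consist of an $r_k$-convex subgroup $H_k\le\Lambda$ and a nonzero $H_k$-invariant function $m_k\ge0$, supported in $B_{H_k}(r_k)$, with $F*m_k$ finite. We start from $H_0=\{e\}$ and $m_0=\one_{\{e\}}$. Put
$$M_k=w*m_k,\quad v_k=\gamma*\one_{H_k},\quad W_k=W_{H_k}[F,M_k],\quad V_k=W_{H_k}[\gamma,v_k].$$
These functions are $H_k$-invariant. They are finite by the choice of $\eta$ and by (\ref{e.ball}).

We apply Lemma \ref{l.grow} to the pairs $(F,w)$ and $(\gamma,\gamma)$. For the first pair, $\sigma_j=e^{-\eta j}Z_j$ and $F(x)/w(x)=e^{\eta|x|}\varphi(x)^{1-\alpha}$. For the second, $\sigma_j\lesssim(j+1)\rho^j$. So for $y\in\Sigma_{H_k}(t_k)$, with $x_j$ as in that lemma,
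\begin{align}
W_k(y)^\theta&\lesssim\sum_{j<L}\varphi(x_j)^\alpha+\varphi(x_L)^\alpha\,W_k(y_{[r_k]})^\theta,\label{e.W}\\
V_k(y)&\lesssim1+e^{-cL}\,V_k(y_{[r_k]}).\label{e.V}
\end{align}
We include in the induction hypothesis the bound
\begin{equation}\label{e.ind}
V_k\le L\quad\text{on }\Sigma_{H_k}(t_k).
\end{equation}
For $k=0$ and large $L$ it follows from (\ref{e.V}), because $V_0(e)=\gamma(e)$.

\textbf{Step 2.} We pass from $k$ to $k+1$. Write $\Sigma=\Sigma_{H_k}(t_k)$ and
$$U_k=\{y\in\Sigma:W_k(y)\le\Theta\}.$$
Let $A_k$ be a maximal $H_k$-invariant $K$-separated subset of $U_k$. Single orbits are $K$-separated, so every point of $U_k$ is at distance less than $K$ from $A_k$. Let $H_{k+1}$ be the group given by Lemma \ref{l.loop} for $A=A_k$. It is $r_{k+1}$-convex. Put $m_{k+1}=(M_k\one_\Sigma)^+$ and $q_k=v_k\one_\Sigma$.

We apply Lemma \ref{l.loop}(b) three times, with $(f,m,q,\Theta')$ equal to
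$$(F,M_k\one_\Sigma,M_k\one_\Sigma,\Theta),\qquad(\gamma,\one_{H_k},q_k,1),\qquad(\gamma,q_k,q_k,\Theta).$$
The hypotheses hold because $A_k\subset U_k$ and, by (\ref{e.ind}), $\gamma*q_k\le Lq_k\le\Theta q_k$ on all of $\Sigma$. We obtain, on $\Sigma$,
\begin{equation}\label{e.three}
F*m_{k+1}\le2W_kM_k,\qquad v_k\le v_{k+1}\le2v_k,\qquad\gamma*q_k^+\le2Lv_k.
\end{equation}
In particular $F*m_{k+1}$ is finite. The support of $m_{k+1}$ is $H_{k+1}\Sigma\subset B_{H_{k+1}}(r_{k+1})$.

Let $\Sigma'=\Sigma_{H_{k+1}}(r_{k+1})$. Every $z\in\Sigma'$ can be written as
$$z=hyu,\qquad h\in H_{k+1},\quad y\in\Sigma,\quad|u|=\Delta.$$
Indeed, choose $h$ with $|h^{-1}z|=r_{k+1}$, and let $y$ be the vertex of $[e,h^{-1}z]$ with $|y|=t_k$. Then $t_k=|y|_{H_{k+1}}\le|y|_{H_k}\le|y|$, so $y\in\Sigma$.

We have $F*M_{k+1}\lesssim F*m_{k+1}$ and $M_{k+1}(y)\gtrsim m_{k+1}(y)\ge M_k(y)$. So (\ref{e.har}) and (\ref{e.three}) give
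\begin{equation}\label{e.cross}
\Big|\log\frac{v_{k+1}(z)}{v_k(y)}\Big|\lesssim\Delta,\qquad
W_{k+1}(z)\le\frac{(F*M_{k+1})(z)}{M_{k+1}(z)}\le e^{O(\Delta)}W_k(y).
\end{equation}
By the first estimate, $v_{k+1}(z')\le e^{O(\Delta)}\sum_{|u'|=\Delta}q_k^+(z'u')$ for all $z'\in\Sigma'$. Hence
$$\sum_{z'\in\Sigma'}\gamma(z,z')v_{k+1}(z')\le e^{O(\Delta)}(\gamma*q_k^+)(y)\le e^{O(\Delta)}L\,v_{k+1}(z).$$
Thus $V_{k+1}\le e^{O(\sqrt L)}$ on $\Sigma'$. For large $L$, estimate (\ref{e.V}) now gives (\ref{e.ind}) for $k+1$. This completes the induction.

\textbf{Step 3.} We bound the moments
$$I_k(t)=\sum_{x\in\Sigma_{H_k}(t)}\gamma(x)W_k(x)^\theta=\sum_{H_kx\subset\Sigma_{H_k}(t)}v_k(x)W_k(x)^\theta.$$
Let $\Omega_k=B_{H_k}(t_k)\setminus B_{H_k}(r_k)$. Multiply (\ref{e.W}) by $v_k(y)$ and sum over the cosets $H_ky$. Such a coset is determined by $H_ky_{[t_k-j]}$ and $x_j$, and $v_k(y)\lesssim v_k(y_{[t_k-j]})\gamma(x_j)$ by (\ref{e.fac}). Lemma \ref{l.moment} therefore gives
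$$I_k(t_k)\lesssim\sum_{j<L}Z_j\,\gamma\big(\Sigma_{H_k}(t_k-j)\big)+Z_LI_k(r_k)\lesssim\gamma(\Omega_k)+e^{-cL}I_k(r_k).$$
In the decomposition $z=hyu$ there are $e^{O(\Delta)}$ choices of $u$, so (\ref{e.cross}) gives $I_{k+1}(r_{k+1})\le e^{O(\sqrt L)}I_k(t_k)$. Also $I_0(0)=\gamma(e)$. For large $L$ we conclude that
$$I_0(t_0)\le C\gamma(\Omega_0)+1,\qquad I_{k+1}(t_{k+1})\le C\gamma(\Omega_{k+1})+\tfrac12I_k(t_k).$$

The sets $\Omega_k$ are pairwise disjoint: if $x\in\Omega_k$ and $l>k$, then $|x|_{H_l}\le t_k\le r_l$. Those with $k<n$ lie in $B_\Lambda(2nL)$. Summing the recursion and using (\ref{e.ball}), we obtain
\begin{equation}\label{e.sum}
\sum_{k<n}I_k(t_k)\lesssim nL.
\end{equation}

\textbf{Step 4.} We show that the walk visits the sets $U_k$ often. The sequence $|X_i|_{H_k}\ge|X_i|_\Lambda$ almost surely tends to infinity, with steps of size at most one. So $\gamma(\Sigma_{H_k}(t_k))\ge1$, and Markov's inequality gives $\gamma(U_k)\ge1-I_k(t_k)/L^2$. By (\ref{e.sum}) we can now fix $L$ so large that, in addition to the earlier requirements,
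$$\sum_{k<n}\gamma(U_k)\ge n/2\quad\text{for all }n.$$
The sets $U_k\subset\Omega_k$ are disjoint. Writing $U$ for their union, we get from (\ref{e.ball})
\begin{equation}\label{e.dens}
\sum_{i<C_1(2nL+1)}\PP(X_i\in U)\ge\frac n2-1.
\end{equation}

\textbf{Step 5.} Put $H=\bigcup_kH_k$ and $E=\{u^{-1}a_i^Nu:|u|<K,\ i=1,2\}$. If $x\in U_k$, then $x=yu$ with $y\in A_k$ and $|u|<K$, and so $x^{-1}b_yx\in H^x\cap E$. Thus (\ref{e.dens}) gives the density statement in (1). Since $m_k$ is nonzero and $H_k$-invariant and $F*m_k$ is finite, we have $\sum_{h\in H_k}F(h)<\infty$. Lemma \ref{l.fg} gives $\delta_d(H)\le s$, which proves (1).

For (2), take a weak-$*$ limit point of the Ces\`aro averages of the laws of $H^{X_i}$. It is stationary. The critical exponent is invariant under conjugation, so by Lemma \ref{l.fg} the limit is supported on subgroups of exponent at most $s$. By (1) it gives positive mass to the clopen set of subgroups which meet $E$. Some ergodic component has both properties. This component is almost surely infinite, hence non-amenable by Lemma \ref{l.amen}.
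\end{proof}

\section{Application to stationary random subgroups}\label{s.app}
We use two results from the literature. The first is due to Gou\"ezel \cite[Section 2.1, Theorem 2.3 and Lemma 2.5]{Gou}: the function $\gamma_R$, which is finite by a theorem of Guivarc'h, is a kernel, and
\begin{equation}\label{e.gou}
\sum_{|x|=n}\gamma_R(x)^2\lesssim1.
\end{equation}
The second is Guivarc'h's inequality, with the equality case due to Blach\`ere, Ha\"issinsky and Mathieu \cite[Theorem 1.5]{BHM11}. For a hyperbolic left-invariant metric $d$ quasi-isometric to the word metric,
\begin{equation}\label{e.bhm}
\mathsf h\le\ell_d\,\delta_d(G),\quad\text{with equality only if }\gamma(x)\asymp e^{-\delta_d(G)d(e,x)}.
\end{equation}
In the case of equality, the harmonic measure is equivalent to the Patterson--Sullivan measure.

This applies to every admissible $d$. Indeed, adding $1$ off the diagonal makes $d$ a metric. Up to $O(1)$, its Gromov products are the $d$-distances to the centres of word geodesic triangles, and $d$ is monotone along word geodesics. Hence $d$ is hyperbolic.

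\begin{lemma}\label{l.green}
The function $d_R(x,y)=\log\gamma_R(e)-\log\gamma_R(x^{-1}y)$ is admissible, and $\delta_{d_R}(G)\le2$. If $\delta_{d_R}(H)<1$, then $H$ is Ramanujan.
\end{lemma}
\begin{proof}
The triangle inequality is the first passage bound $\gamma_R(x)\gamma_R(y)\le\gamma_R(e)\gamma_R(xy)$. By symmetry of $\mu$, both $\mu^{2n}(x)$ and $\mu^{2n+1}(x)$ are at most $\mu^{2n}(e)$. Hence
$$\gamma_R(x)\le(1+R)\sum_{2n\ge|x|-1}R^{2n}\mu^{2n}(e)\longrightarrow0\quad\text{as }|x|\to\infty.$$
A kernel which tends to zero decays exponentially, so $d_R$ is admissible. The bound $\delta_{d_R}(G)\le2$ then follows from (\ref{e.gou}). If $\delta_{d_R}(H)<1$, then $\sum_nR^n\mu^n(H)=\sum_{h\in H}\gamma_R(h)<\infty$, and $\rho(H\bs G)\le1/R$ by (\ref{e.rho}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
$(1)\Rightarrow(2)$. By (\ref{e.rho}), the Ramanujan subgroups form a closed set. It is invariant under conjugation. So every limit point of the Ces\`aro averages of the laws of $H^{X_i}$ is a Ramanujan stationary random subgroup. By (1) and Lemma \ref{l.amen} it is almost surely finite. It therefore gives no mass to the clopen set of subgroups containing $g$.

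$(2)\Rightarrow(3)$. Suppose that (3) fails. We have $\mathsf h\le\ell_{d_R}\delta_{d_R}(G)\le2\ell_{d_R}$. If $\mathsf h=2\ell_{d_R}$, then $\delta_{d_R}(G)=2$ and (\ref{e.bhm}) gives $\gamma\asymp\gamma_R^2$, contrary to our assumption. So Theorem \ref{t.B} applies to $d_R$ with some $s<1$. The resulting subgroup is Ramanujan by Lemma \ref{l.green}, and (2) fails for some $g\in E$.

$(3)\Rightarrow(1)$. As in \cite{AGV14,Fra}, the gain comes from steps which do not change the coset. For even $k\ge2$, let $\epsilon_k(H)$ be $\mu^k(H)$ minus the norm of convolution by $\mu^k\one_H$ on $\ell^2(H)$. By Kesten's criterion $\epsilon_k(H)\ge0$, with equality only if $\langle H\cap S^k\rangle$ is amenable.

Let $H$ be Ramanujan. For $0\le f\in\ell^2(G)$ put $\bar f(Hx)=\|f\one_{Hx}\|_2$. We have
$$\langle P^kf,f\rangle=\sum_{Hx}\sum_g\mu^k(g)\sum_{y\in Hx}f(y)f(yg).$$
For $g\notin H^x$ we bound the inner sum by $\bar f(Hx)\bar f(Hxg)$. The group $H^x$ acts simply transitively on $Hx$ from the right, so the terms with $g\in H^x$ add up to at most $(\mu^k(H^x)-\epsilon_k(H^x))\bar f(Hx)^2$. Hence
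$$\langle P^kf,f\rangle+\sum_{x\in G}\epsilon_k(H^x)f(x)^2\le\langle P^k\bar f,\bar f\rangle\le\rho^k\|f\|_2^2.$$

Take $f=\gamma_\lambda=(1-\lambda P)^{-1}\one_{\{e\}}$ with $1\le\lambda<R$. For $|\tau|\le\rho$ we have $\rho^k-\tau^k\le k(\rho-\tau)\le k(1-\lambda\tau)$. The spectral theorem gives $\langle(\rho^k-P^k)f,f\rangle\le k\gamma_\lambda(e)$. Letting $\lambda\to R$ and using (3), we get
$$\sum_{n\ge0}\EE\,\epsilon_k(H^{X_n})=\sum_x\epsilon_k(H^x)\gamma(x)\le Ck\gamma_R(e).$$
Now integrate over a Ramanujan stationary random subgroup $H$. All the terms on the left become equal, so they vanish. Thus, almost surely, $\langle H\cap S^k\rangle$ is amenable for every even $k$. These groups increase to a subgroup of index at most two in $H$, so $H$ is amenable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.A}]
If condition (3) fails, then Theorem \ref{t.B}(2), applied as in the proof of $(2)\Rightarrow(3)$, gives the required random subgroup. So it suffices to disprove (3).

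(a) Let $g_1,\dots,g_m$ be the basis and put $\tau_i(\lambda)=\gamma_\lambda(g_i)/\gamma_\lambda(e)$. The Cayley graph is a tree, so $\gamma_\lambda(x)/\gamma_\lambda(e)$ is the product of these numbers over the letters of $x$. Comparing the equation $(1-\lambda P)\gamma_\lambda=\one_{\{e\}}$ at $e$ and at $g_i$ gives
$$\tau_i(\lambda)=\lambda\mu(g_i)\gamma_\lambda(e)\big(1-\tau_i(\lambda)^2\big).$$
In particular $0<\tau_i(\lambda)<1$. Condition (3), applied to the powers of $g_i$, forces $\tau_i(1)=\tau_i(R)^2$. Dividing the identities for $\lambda=1$ and $\lambda=R$, we find
$$\frac{\tau_i(R)}{1+\tau_i(R)^2}=\frac{\gamma(e)}{R\gamma_R(e)}.$$
So $\tau_i(R)$ does not depend on $i$, and neither does $\mu(g_i)$.

(b) For any $\mu$ we have $\gamma_R(x)\ge R^{|x|}\gamma(x)$. Hence (3) implies
\begin{equation}\label{e.obs}
\gamma(x)\lesssim\rho^{2|x|}.
\end{equation}
Choose a finite symmetric generating set $S_1$ which contains the given set and whose uniform measure has spectral radius at most $1/20$. This is achieved by adding a basis of a free subgroup of large rank, together with its inverses. Necessarily $|S_1|\ge400$. Let $m=\lfloor|S_1|/8\rfloor$, let $a$ have infinite order, and for large $N$ put
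$$T=\{a^{N+1},\dots,a^{N+m}\},\qquad S=S_1\sqcup T\sqcup T^{-1}.$$
For $\mu$ uniform on $S$ we have $1/12\le\mu(T)\le1/10$ and $\rho\le2\mu(T)+1/20\le1/4$.

Let $\|\cdot\|$ be the word length for $S_1$, and let $\tau=\lim\|a^j\|/j=\inf\|a^j\|/j>0$. Fix $N$ so large that $\|g\|\le1.1\,\tau N$ for all $g\in S$. The first $n$ steps of the walk lie in $T$ with probability at least $12^{-n}$. So there is $j\in[nN,n(N+m)]$ with $\gamma(a^j)\ge12^{-n}/(nm+1)$. On the other hand $|a^j|\ge n/1.1$, so $\rho^{2|a^j|}\le16^{-n/1.1}$. Since $16^{1/1.1}>12$, this contradicts (\ref{e.obs}) as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.B}]
The value of the infimum follows from Theorem \ref{t.B} and the lower bound of \cite{GL23} quoted in the introduction.

In case (a), Gou\"ezel, Math\'eus and Maucourant \cite{GMM} proved that $\mathsf h<\ell_d\delta_d(G)$. In case (b), the harmonic measure is singular with respect to Lebesgue measure by a theorem of Kosenko and Tiozzo \cite[Theorem 1]{KT}, obtained independently by B\'enard (see the introduction of \cite{KT}). So the inequality in (\ref{e.bhm}) is again strict. Here $\delta_d(G)=1$, and by the Elstrodt--Patterson--Sullivan formula \cite{Sul} the bottom of the spectrum of $H\bs\mathbb H^2$ is $1/4$ whenever $\delta_d(H)\le1/2$.
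\end{proof}

\section{Cycle density in an irregular graph}\label{s.cyc}
\begin{proof}[Proof of Theorem \ref{t.C}]
Let $G$ be free on $a,b$, and let $\mathcal T$ be its Cayley tree with every $b$-edge subdivided once. In this proof $R=1/\rho(\mathcal T)>1$. The successive visits of the simple random walk on $\mathcal T$ to the vertices of degree $4$ form a $\mu$-random walk $(X_i)$ on $G$, with
$$\mu(a^{\pm1})=\mu(e)=1/4,\qquad\mu(b^{\pm1})=1/8.$$

\textbf{Step 1.} We compute the Green function $\mathcal G_\lambda(x)=\sum_n\lambda^np_n^{\mathcal T}(x,e)$ for $x\in G$ and $1\le\lambda<R$. Note that $\mathcal G_1=\gamma$. Since $\mathcal T$ is a tree, $\mathcal G_\lambda(x)/\mathcal G_\lambda(e)$ is a product over the letters of $x$. Each $a^{\pm1}$ contributes a factor $\alpha_\lambda$ and each $b^{\pm1}$ a factor $\beta_\lambda$. These factors are first passage generating functions, so they increase with $\lambda$.

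After eliminating the midpoints, the equation $(1-\lambda P)\mathcal G_\lambda=\one_{\{e\}}$ at the points $a$, $b$ and $e$ gives
\begin{align}
4&=\lambda(\alpha_\lambda+\alpha_\lambda^{-1})+\lambda^2(1+\beta_\lambda),\label{e.t1}\\
\alpha_\lambda^{-1}-\alpha_\lambda&=\frac\lambda2(\beta_\lambda^{-1}-\beta_\lambda)=\frac4{\lambda\,\mathcal G_\lambda(e)}.\label{e.t2}
\end{align}
Let $\alpha,\beta\le1$ be the limits as $\lambda\to R$. If one of them were $1$, then both would be by (\ref{e.t2}), and (\ref{e.t1}) would give $R=1$. So $\alpha,\beta<1$, the function $\mathcal G_R$ is finite, and the formulas hold at $\lambda=R$.

Let $d$ be the admissible metric in which $a$ and $b$ have lengths $-\log\alpha$ and $-\log\beta$. For $\lambda<R$ we have $\mathcal G_\lambda\in\ell^2(G)$. Letting $\lambda\to R$ shows that $\delta_d(G)\le2$.

\textbf{Step 2.} We show that $\mathsf h<2\ell_d$. Otherwise (\ref{e.bhm}) gives $\alpha_1=\alpha^2$ and $\beta_1=\beta^2$. Dividing (\ref{e.t2}) at $\lambda=1$ by (\ref{e.t2}) at $\lambda=R$, we get $R(\alpha+\alpha^{-1})=\beta+\beta^{-1}$. Then (\ref{e.t1}) at $\lambda=R$ yields $2\beta+\beta^{-1}\le3$. So $\beta\ge1/2$, that is, $1/4\le\beta_1<1$.

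At $\lambda=1$ the equations read $\alpha_1^{-1}+\alpha_1=3-\beta_1$ and $\alpha_1^{-1}-\alpha_1=(\beta_1^{-1}-\beta_1)/2$. Subtracting their squares and cancelling $1-\beta_1$ gives
$$4\beta_1^2(5-\beta_1)=(1-\beta_1)(1+\beta_1)^2.$$
On $[1/4,1]$ the left side is at least $19/16$, while the right side is at most $32/27<19/16$. This is a contradiction.

\textbf{Step 3.} Apply Theorem \ref{t.B}(1) to $d$ with some $s<1$. The resulting subgroup $H$ acts freely on $\mathcal T$, so $\mathcal T$ is the universal cover of $H\bs\mathcal T$. Since $\sum_{h\in H}\mathcal G_R(h)<\infty$, we have $\rho(H\bs\mathcal T)=\rho(\mathcal T)<1$. In particular the quotient is infinite.

Put $k=2\max_{g\in E}|g|$. If $H^{X_i}$ meets $E$, then a nontrivial closed path of length at most $k$ passes through the vertex $HX_i$. The visit $X_i$ takes place by time $2i$. Therefore
$$\sum_{i<2n}q_i(k)\ge\sum_{i<n}\PP(H^{X_i}\cap E\ne\emptyset),$$
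and the theorem follows.
\end{proof}

\end{document}
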